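# Chern-Simons propagators in AdS₃ and the boundary current algebra at all loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find a covariant gauge in which the gluon and ghost propagators of Chern-Simons theory on AdS₃ combine into the boundary current two-point function, evaluated at the ends of the geodesic through the two bulk points. The same construction gives closed-form propagators for Chern-Simons gauge fields of any spin. In this gauge we sum the Witten diagrams of the non-Abelian theory to all loop orders. Gluon and ghost loops cancel pointwise in every self-energy diagram, and all other diagrams converge absolutely. The connected $n$-point function of boundary currents equals its tree-level value times $(1-h/\kappa)^{1-n/2}$, where $\kappa$ is the Chern-Simons coefficient and $h$ is the dual Coxeter number. The currents therefore generate a Kac-Moody algebra of level exactly $\kappa-h$.

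## 1 Introduction

Perturbation theory on a fixed AdS background is most tractable when the propagators respect all the isometries. For parity violating theories in AdS₃, such propagators were obtained by Bhattacharya, Guria, Prakash, Sharma and Sharma [1]. They constructed parity-odd spin-1 harmonics and used them to solve the free Abelian theories. They left three problems open: to derive the non-Abelian current correlators from Witten diagrams, to exhibit the cancellation of gluon and ghost loops, and to treat higher-spin Chern-Simons theories.

There has been progress since. Carmi and Ciccone [2] observed that the principal value prescription of [1] retains both boundary chiralities. They found the contour which selects one of them, and coupled the Abelian theory to large-$N$ matter. Mathys, Pimentel and Rost [3] related tree-level recursion relations in the non-Abelian theory to the boundary Ward identities. To our knowledge, the loop diagrams of the non-Abelian theory have not been evaluated in an AdS covariant gauge.

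Our starting point is a simple formula. Let the geodesic through the bulk points $x,y$ end at the points $p,q$ of the Riemann sphere. At one value of the gauge parameter, the gluon and ghost propagators are the components of

$$-\frac1\kappa\,\frac{dp\wedge dq}{(p-q)^2}. \tag{1.1}$$

Because $\bar p$ and $\bar q$ do not appear, this form vanishes on three of the six complexified Killing vectors. This lets us establish the following results, for any compact simple gauge group and at every loop order.

1. Every diagram containing a self-energy or tadpole subdiagram has an identically vanishing integrand.
2. Every other diagram converges absolutely at distinct boundary points, without regulator or counterterms.
3. The connected current correlators are
$$G_n=\left(1-\frac h\kappa\right)^{1-n/2}G_n^{\rm tree}. \tag{1.2}$$
Equivalently, $(1-h/\kappa)^{1/2}J$ is a Kac-Moody current of level $\kappa-h$.

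The propagator and the first result extend to gauge fields of any spin.

The boundary current algebra and the shift by $h$ have long been understood by other methods [4,5]. There are also perturbative treatments in axial and holomorphic gauges [6–8], which do not preserve the AdS isometries. What is new here is the gauge (1.1) and the evaluation of the complete covariant loop expansion. We borrow the treatment of colliding vertices from Axelrod and Singer [9] and from Kontsevich [10], who also built a two-dimensional propagator from hyperbolic geodesics [11]. Our gauge is a Chern-Simons relative of the AdS Fried-Yennie gauge of Yang-Mills and Maxwell theory [12,13].

Section 2 contains the geometry, and section 3 the propagators. In section 4 we determine all current correlators up to one constant, which is computed in section 5. The appendices contain the convergence estimates, the bulk Ward identity and two integrals.

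## 2 Geodesics and isometries of AdS₃

We use the metric $ds^2=(dz^2+dw\,d\bar w)/z^2$, with $w=x^1+ix^2$ and orientation $dx^1dx^2dz$. The geodesic distance is $\sigma$ and the chordal distance is $u=\cosh\sigma-1$. Wedge symbols are often omitted.

### 2.1 A two-form on pairs of points

For $x\ne y$, label the ends of the geodesic so that the points occur in the order $p,x,y,q$. Define

$$P(x,y)=\frac{i}{2\pi}\,\frac{dp\wedge dq}{(p-q)^2}. \tag{2.1}$$

This form is closed, invariant under $PSL(2,\mathbb C)$, and odd under $x\leftrightarrow y$. It is a smooth form in $x$ and the direction from $x$ to $y$, so it extends smoothly to the blow-up of the diagonal.

To find its components, place $x$ and $y$ on the axis $w=0$ at heights $1$ and $e^\sigma$, and set $\tilde q=1/q$. To first order, a nearby geodesic is $w=p+\bar{\tilde q}z^2$. The transverse coframes $e=e^1+ie^2=dw/z$ at the two points are therefore

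$$e_x=dp+d\bar{\tilde q},\qquad e_y=e^{-\sigma}dp+e^{\sigma}d\bar{\tilde q}.$$

At $p=\tilde q=0$ we have $dp\,dq/(p-q)^2=-dp\,d\tilde q$. Solving for $dp$ and $d\tilde q$ gives

$$P=\frac{e^1_xe^2_x+e^1_ye^2_y-\cosh\sigma\,(e^1_xe^2_y-e^2_xe^1_y)-i\sinh\sigma\,(e^1_xe^1_y+e^2_xe^2_y)}{4\pi\sinh^2\sigma}. \tag{2.2}$$

We write $P^{(i,j)}$ for the part of degree $i$ in $x$ and $j$ in $y$. At large distance $P^{(1,1)}$ falls like $e^{-\sigma}$, and the other two parts fall like $e^{-2\sigma}$.

For fixed $x$, the form $P$ is the solid angle of $y$ divided by $4\pi$. Its integral over a sphere around $x$ is one. Hence, as a distribution,

$$dP=\delta, \tag{2.3}$$

where $\delta$ is the delta three-form on the diagonal.

### 2.2 Anti-holomorphic Killing vectors

Consider the complex Killing vectors

$$V_{-1}=\partial_{\bar w},\qquad V_0=\bar w\partial_{\bar w}+\tfrac12z\partial_z,\qquad V_1=\bar w^2\partial_{\bar w}+\bar wz\partial_z-z^2\partial_w. \tag{2.4}$$

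On the boundary they reduce to $\bar w^{m+1}\partial_{\bar w}$. Acting on $x$ and $y$ together, they annihilate the functions $p$ and $q$. Therefore

$$\iota_{V_m}P=0. \tag{2.5}$$

The determinant of the components in (2.4) is a non-zero multiple of $z^3$. So the three vectors are independent at every point, and ${\rm vol}(V_{-1},V_0,V_1)$ is a constant.

## 3 Chern-Simons propagators

### 3.1 Spin-1 fields

We normalize the structure constants by $f^{acd}f^{bcd}=2h\,\delta^{ab}$ and take $\kappa>0$. The gauge-fixed action is

$$\mathcal S=-\frac{i\kappa}{4\pi}\int\Big(A^adA^a+\tfrac13f^{abc}A^aA^bA^c+2B^a(dc^a+f^{abc}A^bc^c)\Big)+\frac{\kappa}{8\pi}\int\!\sqrt g\,(\nabla\!\cdot\!A^a)^2, \tag{3.1}$$

with $B=*d\bar c$. This is the usual Faddeev-Popov action with a particular gauge parameter.

Following [9], we combine the fields into $\mathcal A=c+A+B$. All signs are governed by form degree plus ghost number. Thus $\mathcal A$ is odd, and so is integration over a bulk point, which acts from the left. With $\hbar=2\pi i/\kappa$, the interaction is $\frac1{6\hbar}\int f^{abc}\mathcal A^a\mathcal A^b\mathcal A^c$.

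#### Bulk-to-bulk propagator

We claim that

$$\langle\mathcal A^a(x)\mathcal A^b(y)\rangle=\hbar\,\delta^{ab}P(x,y), \tag{3.2}$$

which is (1.1). Let $\Pi=(\coth\sigma-1)/4\pi$ be the decaying Green's function of $-\nabla^2$. From (2.2) we find $P^{(2,0)}=*_xd_x\Pi$, so (3.2) gives the correct ghost propagator $\langle Bc\rangle$. The gluon part is

$$P_{\mu\beta}=G_{\mu\beta}+\frac i{4\pi}\partial_\mu\partial_\beta\sigma,\qquad G_{\mu\beta}=\frac1{4\pi}\,\epsilon_\mu{}^{\rho\lambda}\,\partial_\rho u\,\partial_\lambda\partial_\beta u\,\frac{u+1}{(u(u+2))^{3/2}}. \tag{3.3}$$

Here $\beta$ is an index at $y$, and $G$ is the divergence-free propagator of [1].

Since $\nabla^2\sigma=2\coth\sigma$, we have $\nabla^\mu P_{\mu\beta}=2i\,\partial_\beta\Pi$. In terms of the Chern-Simons operator $\mathscr D=*d$, the $(2,1)$ part of (2.3) reads $\mathscr D_\mu{}^\alpha P_{\alpha\beta}+\partial_\mu\partial_\beta\Pi=g_{\mu\beta}\delta(x,y)$. Together these give

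$$\Big(\mathscr D_\mu{}^\alpha+\frac1{2i}\nabla_\mu\nabla^\alpha\Big)P_{\alpha\beta}=g_{\mu\beta}\,\delta(x,y). \tag{3.4}$$

This is the propagator equation which follows from (3.1).

#### Spectral representation

Let $\Xi$ be the transverse harmonic of [1], with $\mathscr D\Xi=\nu\Xi$. Let $\Sigma=\partial_\mu\partial_\beta\Omega$ be the longitudinal one, where $\Omega=\nu\sin\nu\sigma/(4\pi^2\sinh\sigma)$. With our sign for the source, $G$ is the principal value of $\int d\nu\,\Xi/\nu$. We also have $\Xi|_{\nu=0}=-\partial_\mu\partial_\beta(\sigma\coth\sigma)/4\pi^2$ [2], and

$$\int\frac{d\nu\,\Omega}{(\nu^2+1)^2}=\frac{\varphi(\sigma)}{8\pi},\qquad \varphi(\sigma)\equiv\sigma(\coth\sigma-1). \tag{3.5}$$

It follows that

$$P_{\mu\beta}=\int d\nu\,\frac{\Xi_{\mu\beta}}{\nu+i0}-2i\int d\nu\,\frac{\Sigma_{\mu\beta}}{(\nu^2+1)^2}. \tag{3.6}$$

Thus $P_{\mu\beta}$ is the $R_\xi$ propagator, with the chiral contour of [2], at the value of $\xi$ where the terms $\sigma\coth\sigma$ cancel.

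#### Bulk-to-boundary propagator

When $y$ reaches the boundary point $w'$, we have $q=w'$ and $1/(p-w')=\Lambda(x,w')$. We define

$$\Lambda(x,w')=\frac{\bar w-\bar w'}{z^2+|w-w'|^2},\qquad K(x,w')=\frac z{z^2+|w-w'|^2}. \tag{3.7}$$

Then $\hbar P^{(1,1)}\to d_x\Lambda\wedge dw'/\kappa$. There is no $d\bar w'$ component, so the boundary condition is $A_{\bar w}=0$. For the current $J=-i\kappa A_w|_{z=0}$ we obtain

$$\langle A^a(x)J^b(w')\rangle=-i\delta^{ab}d\Lambda,\qquad\langle J^a(w)J^b(w')\rangle=\frac{\kappa\,\delta^{ab}}{(w-w')^2}. \tag{3.8}$$

The first expression is the familiar pure-gauge bulk-to-boundary propagator (see [1,2]). Direct differentiation gives

$$|d\Lambda|\le CK,\qquad \partial_{\bar w'}\Lambda=-K^2,\qquad \iota_{V_m}d\Lambda=\bar w'^{\,m+1}K^2. \tag{3.9}$$

### 3.2 Gauge fields of arbitrary spin

In the Chern-Simons formulation of gravity and higher-spin gravity [14], a chiral spin-$s$ field is a one-form in the $(2s-1)$-dimensional representation of $sl(2)$. The AdS background connection is flat. In a frame where it vanishes, the kinetic operator is $d$ and the isometries act by constant matrices.

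We realize the representation on polynomials of degree at most $2s-2$, in a variable $\zeta$ at $x$ and $\eta$ at $y$. The invariant tensor is then $(\zeta-\eta)^{2s-2}$, and a propagator must satisfy $dP_s=(\zeta-\eta)^{2s-2}\delta$. A solution is

$$P_s=(2s-1)\left[\frac{(\zeta-p)(\eta-q)}{p-q}\right]^{2s-2}P. \tag{3.10}$$

This form is covariant. It is closed for $x\ne y$ because it is a holomorphic two-form in $(p,q)$.

It remains to integrate it over a sphere around $x=(z{=}1,w{=}0)$, where $p=-1/\bar q$. By $SU(2)$ invariance the result is a multiple of $(\zeta-\eta)^{2s-2}$. Taking the coefficient of $\zeta^{2s-2}$ at $\eta=0$, the multiple is $2s-1$ times the average of $t^{2s-2}$, where $t=|q|^2/(1+|q|^2)$. Since $t$ is uniformly distributed on $[0,1]$, the multiple is one.

As $y\to w'$, the $(1,1)$ part becomes proportional to the extremal weight vector $(\eta-w')^{2s-2}$ times $dw'$. This is the usual highest-weight boundary condition. Sending $x$ to the boundary as well leaves $(w-w')^{-2s}$, the two-point function of a spin-$s$ current.

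For $s>1$ we do not derive (3.10) from a local gauge-fixing term. It is a propagator in the sense of [10], namely a kernel which inverts $d$ on fields and ghosts together.

## 4 Witten diagrams of the non-Abelian theory

A diagram is a connected trivalent graph $\Gamma$ with $N$ vertices and $n$ labelled legs. Self-contractions are absent because $f^{aab}=0$. Let $\beta_\Gamma$ be the product of the forms $P$ over the internal lines. Expanding it into components produces all the assignments of gluon and ghost lines.

The diagram is the integral of $d\Lambda_1\cdots d\Lambda_n\,\beta_\Gamma$ over distinct vertex positions, where $\Lambda_j=\Lambda(\cdot\,,w_j)$. We denote its coupling, colour and symmetry factor by $c_\Gamma$. Integrating over distinct points is the prescription of [9], and it is the scheme in which $\kappa$ is defined.

### 4.1 Cancellation between gluons and ghosts

Let $S$ be a set of vertices which is left by $M$ lines, counting legs. The product of the propagators inside $S$ is a form of degree $3|S|-M$ on a space of dimension $3|S|$. By (2.5) it is annihilated by three independent vectors. It must therefore vanish if its degree exceeds $3|S|-3$. We conclude that

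$$\beta_\Gamma=0\quad\text{unless every non-empty set of vertices is left by at least three lines.} \tag{4.1}$$

All vacuum, tadpole and self-energy graphs vanish, as does every graph containing one. In particular, **the propagators (3.2) and (3.8) are exact.** The argument applies equally to diagrams without self-contractions built from (3.10), since $P_s$ is a function times $P$.

At one loop the statement is $P\wedge P=0$. In (2.2), the ghost loop contributes a term proportional to $1$, and the gluon loop contributes $-\cosh^2\sigma+\sinh^2\sigma$. With the propagator $G$ alone the last term is missing, and the cancellation fails.

### 4.2 Finiteness and the bulk Ward identity

In appendix A we show that (4.1) makes every diagram converge absolutely, locally uniformly for distinct $w_j$. Each diagram is therefore continuous, and conformally covariant with weights $(1,0)$ at every point.

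Gauge invariance enters through the identity

$$\sum_\Gamma c_\Gamma\int d\big(\chi\,\alpha\wedge\beta_\Gamma\big)=0, \tag{4.2}$$

which is verified in appendix B. The sum runs over graphs with given $N$ and $n\geq1$. The cutoff $\chi$ is a smooth, compactly supported, symmetric function of the vertices. The form $\alpha$ depends smoothly on the positions at which the legs end, and on their mutual distances. The identity also holds with the vertex carrying leg 1 kept fixed.

### 4.3 Three-point function

Call a form $\Theta$ on $N$ points *reduced* if it is invariant, has degree $3N-3$ and is annihilated by the $V_m$. For a graph with three legs, $\beta_\Gamma$ is reduced. For any three-form $\tau$ and any vertex $x_i$,

$$\tau\wedge\Theta=\frac{\tau(V_{-1},V_0,V_1)}{{\rm vol}(V_{-1},V_0,V_1)}\,{\rm vol}(x_i)\wedge\Theta. \tag{4.3}$$

To see this, contract both sides with the three vectors. In particular, ${\rm vol}(x_i)\wedge\Theta$ is an invariant density which does not depend on $i$. For any function $\Phi$ we have

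$$\int\Phi\;{\rm vol}(x_i)\wedge\Theta=\int_{x_i\ \rm fixed}\Theta\int dg\,\Phi(gx_1,\dots,gx_N), \tag{4.4}$$

where $dg$ is the bi-invariant measure on $PSL(2,\mathbb C)$. Taking $\Phi$ to depend on a single vertex shows that

$$[\Theta]\equiv\int_{x_i\ \rm fixed}\Theta$$

is the same for every $i$.

Now take $\tau=d\Lambda_1d\Lambda_2d\Lambda_3$, with leg $j$ ending at $x_j$. By (3.9), $\tau(V_{-1},V_0,V_1)$ is a Vandermonde determinant in the $\bar w_j$ times $\prod_jK(x_j,w_j)^2$. Parametrize $g$ by $w_j'=g^{-1}w_j$, so that $dg\propto\prod_j d^2w_j'/|w'_{12}w'_{13}w'_{23}|^2$. Conformal covariance of $K$ gives

$$|w_{12}w_{13}w_{23}|^2\int dg\prod_jK(gx_j,w_j)^2\;\propto\;\prod_j\int d^2w_j'\,K(x_j,w_j')^2=\pi^3.$$

This is independent of the $x_j$, so we may evaluate it with all three legs at one point. Hence

$$\int d\Lambda_1d\Lambda_2d\Lambda_3\,\beta_\Gamma=[\beta_\Gamma]\int_{{\rm AdS}_3}d\Lambda_1d\Lambda_2d\Lambda_3=[\beta_\Gamma]\,\frac{-2\pi i}{w_{12}w_{13}w_{23}}. \tag{4.5}$$

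The last integral is computed in appendix C. The same steps with absolute values show that $[\beta_\Gamma]$ converges absolutely.

The sum $\sum c_\Gamma[\beta_\Gamma]$ is an invariant colour tensor, antisymmetric in its first two indices. For a simple Lie algebra such a tensor is a multiple of $f^{abc}$. The sum is therefore the bare vertex times a series $Z=1+O(1/\kappa)$, and

$$\langle J^a(w_1)J^b(w_2)J^c(w_3)\rangle=\frac{i\kappa Zf^{abc}}{w_{12}w_{13}w_{23}}. \tag{4.6}$$

### 4.4 Higher-point functions

#### Holomorphy

Let $t(w_1)$ be a test function supported away from $w_2,\dots,w_n$. Set $\alpha=d\Lambda_2\cdots d\Lambda_n$ and

$$v(x)=\int d^2w_1\,(\partial_{\bar w_1}t)\,\Lambda_1=\int d^2w_1\,t\,K(x,w_1)^2.$$

Choose cutoffs $\chi_R\to1$ with uniformly bounded gradients. At each loop order, (4.2) gives

$$\int d^2w_1\,(\partial_{\bar w_1}t)\,G_n\;\propto\;\sum c_\Gamma\int dv\,\alpha\,\beta_\Gamma=-\lim_{R\to\infty}\sum c_\Gamma\int v\,d\chi_R\,\alpha\,\beta_\Gamma. \tag{4.7}$$

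We show in appendix A.4 that $|v|\,|\alpha\wedge\beta_\Gamma|$ is integrable. The support of $d\chi_R$ recedes to infinity, so the limit vanishes. By Weyl's lemma, $G_n$ is holomorphic in $w_1$ away from the other points.

#### Singularities

Let $n\ge4$ and $w_1\to w_2$. Unless a single internal line separates legs 1 and 2 from the others, the diagram grows at most like a power of $\log|w_{12}|$ (appendix A.3). If there is such a line, it is unique by (4.1). It splits the graph into a three-leg graph $\gamma$ and an $(n-1)$-leg graph $\Gamma'$.

In that case the diagram is $O(1/|w_{12}|)$. Up to uniformly small tails, it comes from the region where $\gamma$ lies at bounded distance from the point $(z,w)=(|w_{12}|,w_2)$ and $\Gamma'$ stays in a compact set. There the connecting line tends uniformly to its boundary limit. This limit replaces the field at its end in $\gamma$ by $(i/\kappa)J(w_2)\,dw$.

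The form $dw$ is a bulk-to-boundary propagator from $w=\infty$, so (4.5) applies to $\gamma$. Summing over $\gamma$ and using (C.1), the two currents are replaced by

$$-\frac{Z}{\hbar}f^{a_1a_2b}(-i)^2\,\frac i\kappa J^b(w_2)\int d\Lambda_1d\Lambda_2\,dw=\frac{iZf^{a_1a_2b}}{w_{12}}J^b(w_2).$$

The one-form $G_n\,dw_1$ is thus holomorphic on the sphere apart from simple poles with known residues. This determines it:

$$G_n^{a_1\dots a_n}=\sum_{j=2}^n\frac{iZf^{a_1a_jb}}{w_{1j}}\,G_{n-1}^{a_2\dots b\dots a_n}, \tag{4.8}$$

where $b$ takes the place of $a_j$. By (4.6) this holds for $n=3$ as well.

Since $G_2$ is uncorrected, $G_n=Z^{n-2}G_n^{\rm tree}$. Moreover (4.8) is the Kac-Moody Ward identity for the current $J/Z$, whose level is

$$k=\kappa/Z^2. \tag{4.9}$$

## 5 The level of the current algebra

No bulk-to-boundary propagators appear in $[\beta_\Gamma]$. A vertex carrying a leg can therefore be integrated out with the formula

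$$\int_vP(x,v)P(v,y)=\frac i{4\pi}\,d\varphi(\sigma(x,y)), \tag{5.1}$$

derived in appendix C. Here $\varphi$ is the function in (3.5), which obeys $\varphi(0)=1$ and $\varphi(\infty)=0$.

### 5.1 One loop

To keep track of signs, represent the legs by a constant odd background $C^a$. By the definition of $Z$, the part of $\langle f^{abc}\mathcal A^b\mathcal A^c(x)\rangle$ quadratic in $C$ is $(Z-1)f^{abc}C^bC^c$.

A vertex with one background leg inserts $\frac1{2\hbar}f^{def}C^d\int\mathcal A^e\mathcal A^f$. Two insertions give

$$\langle\mathcal A^b\mathcal A^c(x)\rangle=-\hbar\,C^dC^{d'}f^{dbe}f^{d'ec}\int_vP(x,v)\int_{v'}P(v,v')P(v',x)=-\frac1{2\kappa}\,C^dC^{d'}f^{dbe}f^{d'ec}.$$

We used (5.1) and $\int_vP(x,v)\,d\varphi=-1$. Since $f^{abc}f^{dbe}f^{d'ec}=-hf^{add'}$, we obtain

$$Z=1+\frac h{2\kappa}+O(\kappa^{-2}). \tag{5.2}$$

### 5.2 All loops

Let $\sigma_{ij}$ be the distance between the vertices carrying legs $i$ and $j$. For $F=1$ or $F=\varphi$, define $Z[F]$ in the same way as $Z$, but with $[F(\sigma_{12})\beta_\Gamma]$ in place of $[\beta_\Gamma]$. We shall derive two equations for the two series $Z=Z[1]$ and $Z[\varphi]$.

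Consider a non-vanishing three-leg graph with at least one loop. By (4.1), the vertex carrying leg 3 carries no other leg, and removing it leaves a connected graph with four legs. Integrating over this vertex with (5.1) gives

$$Z[F]=1+Y[F,\varphi]. \tag{5.3}$$

Here $Y[F,F']$ is the sum of $c_\Gamma[F(\sigma_{12})\,dF'(\sigma_{34})\,\beta_\Gamma]$ over connected four-leg graphs. It is contracted with $f^{aa_1a_2}f^{aa_3a_4}$ and multiplied by a fixed normalization constant. These integrals converge absolutely, by Fubini's theorem.

The contraction is symmetric under $(12)\leftrightarrow(34)$. Hence $Y[F,\varphi]+Y[\varphi,F]$ is the same sum with the total derivative $d\big(F(\sigma_{12})\varphi(\sigma_{34})\big)$ inserted. We apply (4.2) with the cutoff $\chi(\rho-R)$. Here $\rho=\log\sum\cosh\sigma(x_i,x_j)$, summed over all pairs of vertices, and $\chi$ falls from 1 to 0 on $[0,1]$. The sum then becomes

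$$-\lim_{R\to\infty}\sum_\Gamma c_\Gamma\big[F(\sigma_{12})\,\varphi(\sigma_{34})\,d\chi\wedge\beta_\Gamma\big]. \tag{5.4}$$

For a one-particle irreducible graph, $|\beta_\Gamma|$ is integrable with one vertex fixed (appendix A.4). Such graphs drop out of (5.4).

By (4.1), every other graph consists of two three-leg graphs $\gamma,\gamma'$ joined by a unique line $P(x,y)$. We keep $x\in\gamma$ fixed. By appendix A.4, we may insert smooth invariant cutoffs which keep each half bounded in size and its vertices apart. The error is small uniformly in $R$.

The two halves now move infinitely far from each other. If legs 3 and 4 lie in different halves, then $\varphi(\sigma_{34})\to0$. Only the splitting $(12|34)$ survives.

Each half, including its cutoff and its factor $F$ or $\varphi$, is a reduced form. A reduced form is closed, because its derivative is annihilated by the $V_m$ and has too high a degree. Stokes' theorem therefore lets us replace $\rho$ by $\sigma(x,y)$ in $\chi$.

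After this replacement, $d\chi\wedge P(x,y)$ is a top form in $y$ with integral $-1$. The two halves are integrated with $x$ and $y$ fixed, and they sum to $Z[F]$ and $Z[\varphi]$ times bare vertices. No relative signs arise, since vertices and propagators are even. We arrive at

$$Y[F,\varphi]+Y[\varphi,F]=\lambda\,Z[F]\,Z[\varphi]. \tag{5.5}$$

The constant $\lambda$ is the contribution of the graph with two vertices. It is independent of $F$ and exactly proportional to $1/\kappa$.

Now set $F=1$ and $F=\varphi$ in turn. Using (5.3) and $Y[\varphi,1]=0$, we find

$$Z-1=\lambda\,Z\,Z[\varphi],\qquad 2\big(Z[\varphi]-1\big)=\lambda\,Z[\varphi]^2. \tag{5.6}$$

Comparison with (5.2) fixes $\lambda=h/2\kappa$. The first equation says that $1/Z=1-\lambda Z[\varphi]$. Squaring this and using the second equation gives

$$Z^{-2}=1-2\lambda=1-\frac h\kappa,\qquad k=\kappa-h. \tag{5.7}$$

This proves (1.2).

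The two-loop term can be checked directly. After integrating out the vertices which carry legs, each two-loop graph has two vertices joined by three paths. If each path carried one leg, the integrand is $(d\varphi)^3=0$. In the other three graphs the paths carried zero, one and two legs. Each of these contributes $-\lambda^2\int\varphi\,d\varphi=\lambda^2/2$. The total, $3h^2/8\kappa^2$, agrees with the expansion of $(1-h/\kappa)^{-1/2}$.

## 6 Discussions

We have shown that one choice of gauge parameter makes the covariant Witten diagrams of pure Chern-Simons theory summable. In the resulting scheme the propagator is uncorrected, and the level shift arises entirely from finite vertex corrections. The coefficient in the action is $\kappa=k+h$, the combination familiar from [4]. Our results concern the perturbative series at separated boundary points, and they do not address the quantization of $k$.

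For higher spins we have obtained the propagator and the cancellation (4.1). Self-contractions need not vanish in those theories, and the long-distance estimates must be redone before one can derive the quantum $W$-algebra. It would also be interesting to add Wilson lines or matter. The cancellation (4.1) still applies to every subgraph made of gluons and ghosts, which should simplify the tests of bosonization proposed in [1].

## A Convergence of the diagrams

Norms are taken in the AdS metric. Constants may depend on the graph.

### A.1 Short distances

Cover AdS₃ by unit balls, called cells, centred on a maximal set of points at mutual distance at least one. Assign each vertex to a cell. Call a line *short* if the centres of its two cells are within distance three. The short lines join the vertices into clusters of bounded size, and an isometry moves each cluster into a fixed ball.

The configuration space of points in a compact region has a compactification to a manifold with corners, which maps smoothly to the blow-up of each diagonal [9]. The product of short propagators is smooth on this space. Multiplying by coordinate differentials shows that each of its components is integrable, with a uniform bound.

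The other lines are bounded using (2.2) and (3.9). Each assignment of cells therefore contributes at most

$$C\prod_{\rm lines}e^{-\sigma}\prod_{\rm legs}K. \tag{A.1}$$

### A.2 Long distances

Introduce *terminals* $y_j=(z{=}\epsilon,w_j)$, so that $K(x,w_j)=\lim_{\epsilon\to0}e^{-\sigma(x,y_j)}/\epsilon$. The legs become lines ending on the terminals. By Fatou's lemma, it suffices to find bounds uniform in $\epsilon$.

We use Gromov's tree approximation [15]. Any finite set in hyperbolic space can be mapped to a metric tree, with distances changed by at most an additive constant depending only on the number of points. We apply it to the cell centres and the terminals.

We round the edge lengths $\ell_t$ to integers and erase unmarked nodes of degree two. Only finitely many tree shapes occur, and different edges split the marked points differently. If $M_t$ lines of $\Gamma$ cross the split defined by the edge $t$, then (A.1) is at most $C\epsilon^{-n}\prod_te^{-M_t\ell_t}$.

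Call the subtree spanned by the terminals the *trunk*, and the other edges *side edges*. To count the assignments which give a particular tree, add the vertices one at a time. Suppose a new vertex adds a branch of length $r$. It then lies within $r+C$ of a specified point on a geodesic between two earlier points, which leaves at most $Ce^{2r}$ cells. The branches add up to the side edges. The diagram is therefore bounded by

$$C\epsilon^{-n}\sum_{\rm trees}\ \prod_{\rm side}e^{-(M_t-2)\ell_t}\prod_{\rm trunk}e^{-M_t\ell_t}. \tag{A.2}$$

For side edges, $M_t\ge3$ by (4.1), so their sums converge.

For distinct $w_j$, the trunk consists of a bounded core and $n$ rays of length $\log(1/\epsilon)+O(1)$. An edge on ray $j$ cuts off $y_j$ together with a set $S$ of vertices. If $S$ is empty then $M_t=1$, and otherwise $M_t\ge2$ by (4.1).

One factor $e^{-\ell_t}$ from each edge of the ray cancels $1/\epsilon$. The length of the edge with empty $S$ is fixed by the others up to $O(1)$, and the remaining sums converge geometrically. This proves absolute convergence, with exponentially small tails, locally uniformly in the $w_j$.

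### A.3 Two nearby boundary points

For $n\geq4$ and small $w_{12}$, rays 1 and 2 have length $\log(|w_{12}|/\epsilon)+O(1)$. Together they contribute $|w_{12}|^{-2}$. They are joined to the core by a stem of length $\log(1/|w_{12}|)+O(1)$.

If no single line separates legs 1 and 2 from the rest, all edges of the stem have $M_t\ge2$. The stem then contributes at most $|w_{12}|^2$ times a power of its length.

If there is such a line, at most one edge of the stem has $M_t=1$. The bound is then $C/|w_{12}|$, and all other free lengths are exponentially suppressed, uniformly in $w_{12}$. This is the localization used in section 4.4.

### A.4 An improved bound

Two further integrals are only marginal under (A.2). For these we use (2.5) once more.

Let $\beta$ be a product of propagators and forms $d\Lambda_j$ whose degree is one less than the dimension of the integration region. Suppose an edge $t$ cuts off a non-empty set $S$ of integrated vertices. Suppose also that no fixed vertex, and no terminal of a leg occurring in $\beta$, lies on the side of $S$. We claim that the bound for $|\beta|$ on these cells improves by a factor

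$$Ce^{-\ell_t/2}. \tag{A.3}$$

Let $x_*$ be a point of AdS₃ corresponding to the midpoint of $t$. Place $x_*$ and one cell centre of $S$ on the axis $w=0$, with $x_*$ higher. On this axis the $V_m$ are orthogonal, with norms proportional to $z^m$.

Let $U_1,U_2$ be $V_{-1},V_0$, normalized at the chosen cell centre. Their norms at $x_*$ are at most one. Any two points can be moved to the axis, so $|U_i(x)|\le e^{\sigma(x,x_*)}$ everywhere.

Let the $U_i$ act on the vertices of $S$ only. Write $\beta$ as the contraction of the volume form with a vector $X$. Some normalized combination of $U_1$ and $U_2$ is orthogonal to $X$, so

$$|\beta|\le C\big(|\iota_{U_1}\beta|+|\iota_{U_2}\beta|\big).$$

By (2.5), the contractions act only on lines joining some $x\in S$ to some $y\notin S$. The same equation gives $\iota_{U(x)}P^{(1,1)}=-\iota_{U(y)}P^{(0,2)}$. Hence

$$|\iota_{U(x)}P|\le Ce^{-2\sigma(x,y)}\big(|U(x)|+|U(y)|\big)\le Ce^{-\sigma(x,y)}e^{-\ell_t/2}.$$

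The last step holds because $\sigma(x,x_*)$ and $\sigma(y,x_*)$ are at most $\sigma(x,y)-\ell_t/2+C$. Legs obey the same bound, as one sees by sending $y$ to the boundary. This proves (A.3).

When several edges are marginal, we apply (A.3) to the longest one. This makes the sum over all their lengths converge exponentially.

*The integral in (4.7).* Leg 1 now carries $K^2$, so it counts twice in $M_t$ and brings a factor $\epsilon^{-2}$. All edges of ray 1 have $M_t\ge2$, and are at worst marginal. The bound (A.3) applies to those with $S$ non-empty. Thus $\int K^2|\alpha\wedge\beta_\Gamma|$ is finite, uniformly for $w_1$ in the support of the test function.

*The integrals in (5.4).* The fixed vertex is the only terminal, so all edges are side edges. In a one-particle irreducible graph they all have $M_t\ge2$, and (A.3) shows that $|\beta_\Gamma|$ is integrable.

In a reducible graph with $x$ fixed, the connecting line is $P^{(0,2)}=O(e^{-2\sigma})$ and counts twice. An edge crossed by this line and another has $M_t\ge3$. An edge not crossed by it has $M_t\ge2$, and (A.3) applies.

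Only the edge crossed by the connecting line alone is unsuppressed. On the support of $d\chi$, its length differs from $R$ by at most $C$ plus the sum of the other lengths. The contribution of large halves is therefore small uniformly in $R$. The same holds for nearly coincident vertices, by A.1.

## B Verification of the bulk Ward identity

We adapt the argument of [9,10]. By Stokes' theorem, (4.2) is a sum over the faces of the compactification. On each face a set $S$ of vertices collides. The face is fibred by the configurations of $S$ in a tangent space, modulo translations and scalings. Only the propagators inside $S$ vary along the fibre, and they depend only on directions.

Suppose $|S|=2$. If the two vertices are not joined, the integrand has no component along the fibre. If they are joined more than once, it vanishes because $P\wedge P=0$. If they are joined once, the fibre integral is one and leaves a four-valent vertex. The three graphs which give the same contracted graph then cancel by the Jacobi identity.

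Suppose $|S|\ge3$. The graph is connected and has legs, so some vertex $v\in S$ has at most two lines inside $S$.

If it has none, or one, we can move $v$ freely, or radially from its neighbour, without changing any direction along a line. The integrand then has no top component on the fibre.

If it has two lines, ending at $v_1$ and $v_2$, consider the reflection $v\mapsto v_1+v_2-v$. It exchanges the directions in $P(v_1,v)$ and $P(v,v_2)$, so it preserves the integrand. It reverses the orientation, so the integral vanishes.

## C Evaluation of integrals

### C.1 The cubic vertex

Let $D_j=z^2+|w-w_j|^2$. Differentiating (3.7) gives

$$d\Lambda_1d\Lambda_2\,dw=\frac{4i\,\bar w_{12}\,z^3}{D_1^2D_2^2}\,dx^1dx^2dz.$$

With a Feynman parameter $t$,

$$\int\frac{z^3\,d^2x\,dz}{D_1^2D_2^2}=2\pi\int_0^1dt\,t(1-t)\int_0^\infty\frac{z^3dz}{(z^2+t(1-t)|w_{12}|^2)^3}=\frac\pi{2|w_{12}|^2}.$$

Therefore

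$$\int d\Lambda_1d\Lambda_2\,dw=\frac{2\pi i}{w_{12}}. \tag{C.1}$$

As $w_3\to\infty$ we have $w_3^2\,d\Lambda_3\to-dw$. Conformal covariance then gives the value used in (4.5).

### C.2 Convolution of two propagators

The left side of (5.1) is an invariant one-form, symmetric in $x$ and $y$. By rotational symmetry it has components only along the geodesic. It suffices to fix $x$ and vary the distance $\sigma$ of $y$ along a ray.

Use polar coordinates $(r,\theta)$ for $v$ about $x$, with $\theta$ measured from this ray. Then $P(x,v)$ is the normalized solid angle, and we need the $dr\,d\sigma$ component of $P(v,y)$.

The term $G$ in (3.3) does not contribute, because both displacements lie in the plane through $x$, $v$ and $y$. The component is thus $\frac i{4\pi}\partial_r\partial_\sigma\,\sigma(v,y)$. Integrating over $r$ gives

$$\frac i{4\pi}\,\partial_\sigma\big[\log(\cosh\sigma-\sinh\sigma\cos\theta)-\sigma\big].$$

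The angular average of the logarithm is $\sigma\coth\sigma-1$. This proves (5.1).
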